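\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf An Endpoint Identity and the Laplace Transform of the\\
Squared $L^2$-norm of Integrated Brownian Sheets\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\begin{center}{\sl ABSTRACT}\end{center}

Fill and Torcaso found the complete asymptotic expansion of the log Laplace
transform of the squared $L^2$-norm of an integrated Brownian sheet. We give a
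short, self-contained proof that needs no determinants, no eigenvalue
asymptotics, and no estimates of the Riemann zeta function. It rests on the fact
that every normalized eigenfunction of $m$-integrated Brownian motion satisfies
$\varphi(1)^2=2m+2$. The same proof gives an exponentially small remainder, with
the exponent that Fill and Torcaso suggested might be attainable.

\bigskip
\begin{small}
\noindent{\em AMS subject classifications.} Primary 60G15, 41A60; secondary
60E10, 44A15, 34L20.

\medskip
\end{small}

\section{Introduction}
\label{S:intro}

Boldface letters denote vectors of length~$d$. Let $B$ be a standard Brownian
sheet on $[0,1]^d$ and let $\mm=(m_1,\dots,m_d)$ have nonnegative integer
entries. The \emph{$\mm$-integrated Brownian sheet} and its squared $L^2$-norm are
\[
X_{\mm}(\ttt):=\int_0^{t_1}\!\!\cdots\!\int_0^{t_d}\prod_{j=1}^d
\frac{(t_j-u_j)^{m_j}}{m_j!}\,B(du_1,\dots,du_d),
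\qquad
V^2:=\int_{[0,1]^d}X_{\mm}^2(\ttt)\,d\ttt .
\]
For $d=1$ this is $m$-integrated Brownian motion. We write $1/\kappa_n(m)$,
$n\ge1$, for the eigenvalues of its covariance operator. In general the
covariance operator is a tensor product of $d$ such operators, so the
Karhunen--Lo\`eve expansion gives, for $x\ge0$,
\begin{equation}\label{Ldef}
L_{\mm}(x):=-2\log\EE\,e^{-xV^2/2}
=\sum_{n_1,\dots,n_d\ge1}\log\Bigl(1+\frac{x}{\kappa_{n_1}(m_1)\cdots\kappa_{n_d}(m_d)}\Bigr).
\end{equation}
By Sytaja's theorem~\cite{Sytaja}, the behavior of $L_{\mm}$ and its first two
derivatives at infinity determines the small-ball probability
$\PP(V^2\le\varepsilon)$ up to a factor $1+o(1)$.

The main theorem of Fill and Torcaso \cite[Theorem~3.10]{FT} says that, for
$d\ge2$ and every $R>0$, the function $L_{\mm}(x)$ is a finite combination of terms
$x^{1/(2m_j+2)}(\log x)^k$ plus $O(x^{-R})$. It also tells how to compute the
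coefficients. In this paper we give a simpler proof of that theorem and of its
differentiated form \cite[Lemma~3.12]{FT}. The remainder we obtain is
\[
O\bigl(\exp\{-c\,x^{1/N}\}\bigr),\qquad N:=\sum_{j=1}^d(2m_j+2).
\]
In \cite[Remark~3.11]{FT} a bound of this kind is sketched with
$d\max_j(2m_j+2)$ in place of $N$, and the value $N$ is raised as a possibility.

In one dimension, logarithmic small-ball asymptotics were found by Chen and
Li~\cite{CL}, and exact ones by Gao et al.~\cite{GHT,GHLT} and by Nazarov and
Nikitin~\cite{NN}. In higher dimensions, logarithmic asymptotics are due to
Cs\'aki~\cite{Csaki} for the ordinary sheet and to Karol' et al.~\cite{KNN} for
general tensor products. Rozovsky~\cite{Roz1,Roz2} obtained exact asymptotics for
two-parameter fields whose marginal eigenvalues are exactly shifted powers of~$n$.
See \cite{NP} for a survey.

The proof in~\cite{FT} shifts a contour in a Mellin inversion integral, and the
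difficulty lies in justifying the shift. The poles are located through a formula
for $L_m$ as a determinant of order $2m+2$, which comes from Hadamard
factorization~\cite{GHLT} and must then be evaluated asymptotically. Growth along
vertical lines is controlled separately, using exponentially accurate asymptotics
for $\kappa_n(m)$ from~\cite{GHT} and bounds for the Riemann zeta function.

We keep the contour shift and dispense with all of these inputs. Since the
eigenfunctions have the same absolute value at $t=1$, the trace of the resolvent
is, up to a constant factor, a single value of the Green's function. An explicit
sum of exponentials gives that value with exponentially small error, and does so
as easily on a complex ray as on the real axis. This one estimate yields both the
poles and the growth bound.

The individual devices have a history. For $m=1$ the endpoint identity is
Rayleigh's formula for a vibrating bar \cite[Chapter~VIII]{Ray}, and we prove it
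with Rellich's multiplier~\cite{Rel}. Chigansky et al.~\cite{CKM} found asymptotic
versions of it for fractional processes and used them to compute filtering errors
to leading order. Approximating a resolvent by half-line solutions, and continuing
a Dirichlet series by means of the resolvent on a ray, are standard since
Seeley~\cite{See}. Rotating a ray to obtain decay of a Mellin transform is also
standard~\cite{FGD}. The product formula~\eqref{product} and the idea of letting
the contour move with~$x$ are from~\cite{FT}. No result of these papers is assumed
below.

Section~\ref{S:mellin} records two classical integrals. Section~\ref{S:main}
contains the proof, followed by formulas for the coefficients. Powers and
logarithms take their principal values, and constants may depend on $\mm$ and on a
fixed angle~$\theta$.

\section{Mellin transforms}
\label{S:mellin}

The Mellin transform of $f$ is $f^*(s):=\int_0^\infty f(r)\,r^{s-1}\,dr$. Let
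$-1<\Re s<0$, $\kappa>0$, and $|\theta|<\pi$. Euler's integral
$\int_0^\infty r^s(r+b)^{-1}dr=-\pi b^s/\sin(\pi s)$, with
$b=\kappa e^{-i\theta}$, reads
\begin{equation}\label{euler}
\int_0^\infty\frac{re^{i\theta}}{\kappa+re^{i\theta}}\,r^{s-1}\,dr
=-\frac{\pi\,\kappa^s e^{-i\theta s}}{\sin(\pi s)} .
\end{equation}
In the same strip $\log(1+x)$ has Mellin transform $\pi/(s\sin(\pi s))$, and the
inversion formula is
\begin{equation}\label{loginv}
\log(1+x)=\frac1{2\pi i}\int_{\Re s=-3/4}\frac{\pi\,x^{-s}}{s\sin(\pi s)}\,ds,
\qquad x>0 .
\end{equation}
To sum \eqref{euler} over $\kappa$ we will use
\begin{equation}\label{ray}
|\kappa+re^{i\theta}|\ \ge\ \Re\bigl[e^{-i\theta/2}(\kappa+re^{i\theta})\bigr]
=(\kappa+r)\cos(\theta/2),\qquad r\ge0 .
\end{equation}

\section{Asymptotic expansion for the log Laplace transform}
\label{S:main}

\subsection{The one-dimensional case}
\label{S:1d}

Fix $m\ge0$ and put $q:=m+1$, $\xi:=1/(2q)$, $\kappa_n:=\kappa_n(m)$, and
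$\ip fh:=\int_0^1fh$. The covariance operator is $JJ^\dagger$, where
\[
Jf(t):=\int_0^t\frac{(t-u)^m}{m!}f(u)\,du,\qquad
J^\dagger f(t):=\int_t^1\frac{(u-t)^m}{m!}f(u)\,du .
\]
These mutually adjoint Hilbert--Schmidt operators are injective, since
$(Jf)^{(q)}=f$ and $(J^\dagger f)^{(q)}=(-1)^qf$. Hence $\sum_n1/\kappa_n<\infty$,
and the singular value decomposition gives real orthonormal bases $(\varphi_n)$
and $(e_n)$ of $L^2[0,1]$ with $Je_n=\kappa_n^{-1/2}\varphi_n$ and
$\varphi_n=\kappa_nJJ^\dagger\varphi_n$. The last equation shows that $\varphi_n$
is smooth and that
\[
(-1)^q\varphi_n^{(2q)}=\kappa_n\varphi_n,\qquad
\varphi_n^{(k)}(0)=\varphi_n^{(q+k)}(1)=0\quad(0\le k\le m).
\]

Call a smooth function $\psi$ on $[0,1]$ \emph{clamped} if $\psi^{(k)}(0)=0$ for
$0\le k\le m$, that is, if $\psi=J\psi^{(q)}$. Expand $\psi^{(q)}$ in the basis
$(e_n)$ and apply $J$, which is bounded from $L^2[0,1]$ to $C[0,1]$. We see that
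the expansion of a clamped $\psi$ in the basis $(\varphi_n)$ converges uniformly,
so
\begin{equation}\label{atone}
\psi(1)=\sum_n\ip\psi{\varphi_n}\,\varphi_n(1).
\end{equation}
If $\psi$ is clamped and $f$ is smooth with $f^{(q+k)}(1)=0$ for $0\le k<m$, then
$q$ integrations by parts give
\begin{equation}\label{parts}
\ip{f^{(q)}}{\psi^{(q)}}=(-1)^q\ip{f^{(2q)}}\psi+(-1)^mf^{(q+m)}(1)\,\psi(1).
\end{equation}
In particular,
\begin{equation}\label{weak}
\ip{\varphi_n^{(q)}}{\psi^{(q)}}=\kappa_n\ip{\varphi_n}\psi .
\end{equation}

\begin{lemma}[Endpoint identity]\label{L:end}
For every $n$ we have $\varphi_n(1)^2=2q$.
\end{lemma}

\begin{proof}
Drop the index $n$. Taking $\psi=\varphi$ in \eqref{weak} gives
$\ip{\varphi^{(q)}}{\varphi^{(q)}}=\kappa$. Now take the clamped function
$\psi=t\varphi'$, for which $\psi^{(q)}=t\varphi^{(q+1)}+q\varphi^{(q)}$. We have
$\ip f{tf'}=\frac12[f(1)^2-\ip ff]$ for any smooth $f$, and $\varphi^{(q)}(1)=0$.
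So \eqref{weak} becomes $(q-\frac12)\kappa=\frac12[\varphi(1)^2-1]\kappa$.
\end{proof}

We use this identity to evaluate
\[
G(x):=\sum_n\frac{x}{\kappa_n+x},\qquad x\in\mathbb C\setminus(-\infty,0),
\]
which equals $xL_m'(x)$ for $x>0$.

\begin{lemma}\label{L:ray}
Fix $\theta\in(-\pi,\pi)$. There is a $c>0$ such that, for $x=re^{i\theta}$ and
$r\ge1$,
\[
G(x)=\xi\csc(\pi\xi)\,x^\xi+O\bigl(\exp\{-cr^\xi\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda_j:=x^\xi e^{i\pi\xi(2j-m)}$ for $j=0,\dots,m$. These are distinct
roots of $\lambda^{2q}=(-1)^mx$. They have positive real parts, because
$|\arg\lambda_j|\le\xi(|\theta|+m\pi)<\pi/2$. Their sum is the geometric sum
$x^\xi\sin(\pi q\xi)/\sin(\pi\xi)=\csc(\pi\xi)\,x^\xi$. Put
\[
P(z):=\prod_{j=0}^m(z-\lambda_j),\qquad
w(t):=\sum_{j=0}^m\frac{\lambda_j^q}{P'(\lambda_j)}\,e^{\lambda_j(t-1)} .
\]
By the residue theorem, $\sum_j\lambda_j^k/P'(\lambda_j)$ is the coefficient of
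$1/z$ in the expansion of $z^k/P(z)$ at infinity. It is $0$ for $0\le k<m$, it is
$1$ for $k=m$, and it is $\sum_j\lambda_j$ for $k=q$. Therefore
\begin{gather*}
(-1)^qw^{(2q)}=-xw,\qquad w(1)=\csc(\pi\xi)\,x^\xi,\\
w^{(q+k)}(1)=0\quad(0\le k<m),\qquad w^{(q+m)}(1)=(-1)^mx .
\end{gather*}

Let $p$ be the Taylor polynomial of $w$ at $0$ of degree $m$. Each $\lambda_j$ is
$r^\xi$ times a constant with positive real part. Hence each $w^{(k)}(0)$ is
exponentially small in $r^\xi$, and for some $c>0$
\begin{equation}\label{psmall}
r\max_{[0,1]}|p|=O\bigl(\exp\{-cr^\xi\}\bigr).
\end{equation}
The function $u:=w-p$ is clamped, and $u^{(q)}=w^{(q)}$. Apply \eqref{weak} with
$\psi=u$, and then \eqref{parts} with $f=w$ and $\psi=\varphi_n$:
\[
\kappa_n\ip u{\varphi_n}=\ip{w^{(q)}}{\varphi_n^{(q)}}
=x\varphi_n(1)-x\ip{u+p}{\varphi_n}.
\]
Solve this for $\ip u{\varphi_n}$ and substitute in \eqref{atone}. By
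Lemma~\ref{L:end} the result is
\[
w(1)-p(1)=2q\,G(x)-\sum_n\frac{x}{\kappa_n+x}\,\ip p{\varphi_n}\,\varphi_n(1).
\]
By \eqref{ray}, the last sum has modulus at most
$\sqrt{2q}\,\sec(\theta/2)\,r\max|p|\,\sum_n1/\kappa_n$. Now use \eqref{psmall}
and divide by $2q$.
\end{proof}

\subsection{The Dirichlet series}
\label{S:dirichlet}

With $m$ still fixed, define
\[
K_m(s):=\sum_n\kappa_n^s,\qquad M_m(s):=\frac{\pi K_m(s)}{\sin(\pi s)} .
\]

\begin{lemma}\label{L:M}
The series $K_m(s)$ converges absolutely for $-1<\Re s<-\xi$. The function $M_m$
continues meromorphically to $\Re s>-1$, where its only pole is a simple one at
$-\xi$. For each $\theta\in(0,\pi)$ there is a $C$ such that, for all $R\ge1$,
\[
|M_m(s)|\le(CR)^{R/\xi}\,e^{-\theta|\Im s|}
\qquad\text{if }-\tfrac34\le\Re s\le R\text{ and }|s+\xi|\ge1 .
\]
\end{lemma}

\begin{proof}
For any $\theta\in(-\pi,\pi)$, put $\gamma:=\xi\csc(\pi\xi)\,e^{i\theta\xi}$ and
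$\rho(r):=G(re^{i\theta})-\gamma r^\xi\,\mathbf 1(r>1)$. By \eqref{ray} and
Lemma~\ref{L:ray}, there is a $C_1$ with
\[
|\rho(r)|\le C_1r\quad(r\le1),\qquad
|\rho(r)|\le C_1\exp\{-cr^\xi\}\quad(r>1).
\]
Thus $\rho^*$ is analytic for $\Re s>-1$, and $G(re^{i\theta})\,r^{s-1}$ is
integrable for $-1<\Re s<-\xi$.

For $s$ in this strip, sum \eqref{euler} over $\kappa=\kappa_n$. When $\theta=0$
and $s$ is real the integrands are positive, which proves the convergence of
$K_m$. In general the interchange of sum and integral is then justified by
\eqref{ray}, and we get
\begin{equation}\label{cont}
M_m(s)=-e^{i\theta s}\int_0^\infty G(re^{i\theta})\,r^{s-1}\,dr
=e^{i\theta s}\Bigl[\frac{\gamma}{s+\xi}-\rho^*(s)\Bigr].
\end{equation}
The right side is the required continuation, whichever $\theta$ is used. For
$-\frac34\le\Re s\le R$,
\[
|\rho^*(s)|\le C_1\int_0^1r^{-3/4}\,dr+C_1\int_0^\infty e^{-cr^\xi}r^{R-1}\,dr
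=4C_1+\frac{C_1\,\Gamma(R/\xi)}{\xi\,c^{R/\xi}} .
\]
Since $\Gamma(y)\le y^y$ for $y\ge1$, the bracket in \eqref{cont} has modulus at
most $(CR)^{R/\xi}$ if also $|s+\xi|\ge1$. Finally,
$|e^{i\theta s}|=e^{-\theta\Im s}$. Use \eqref{cont} with $\theta$ in the upper
half-plane and with $-\theta$ in the lower.
\end{proof}

\subsection{Main theorem: the expansion in dimension $d\ge2$}
\label{S:theorem}

Let $\frac12\ge\xi_1>\dots>\xi_g$ be the distinct values among the numbers
$1/(2m_j+2)$, and let $t_\nu$ be the multiplicity of $\xi_\nu$. Transforming
\eqref{Ldef} term by term gives, for $-1<\Re s<-\xi_1$,
\begin{equation}\label{product}
L_{\mm}^*(s)=\frac{\pi}{s\sin(\pi s)}\prod_{j=1}^dK_{m_j}(s)
=\frac1s\Bigl(\frac{\sin(\pi s)}\pi\Bigr)^{d-1}\prod_{j=1}^dM_{m_j}(s).
\end{equation}
For $d\ge2$ the factor in front of the last product is entire. So by
Lemma~\ref{L:M}, $L_{\mm}^*$ continues to $\Re s>-1$ with no singularities other
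than poles of order at most $t_\nu$ at the points $-\xi_\nu$. As in~\cite{FT},
define the numbers $c_{\nu,k}$ by writing the principal part at $-\xi_\nu$ as
\begin{equation}\label{coeff}
-\sum_{k=0}^{t_\nu-1}c_{\nu,k}\,\frac{(-1)^kk!}{(s+\xi_\nu)^{k+1}} .
\end{equation}

\begin{theorem}\label{T:main}
Let $d\ge2$, let $\mm$ be arbitrary, and put $N:=\sum_j(2m_j+2)$. Then
\[
L_{\mm}(x)=\sum_{\nu=1}^g\sum_{k=0}^{t_\nu-1}c_{\nu,k}\,x^{\xi_\nu}(\log x)^k+E(x),
\]
where, for some $c>0$ and every $\ell\ge0$,
\[
E^{(\ell)}(x)=O\bigl(\exp\{-c\,x^{1/N}\}\bigr)\qquad\text{as }x\to\infty .
\]
In particular, $E(x)=O(x^{-R})$ for every $R>0$, and the expansion may be
differentiated termwise any number of times.
\end{theorem}

\begin{proof}
Apply \eqref{loginv} to each term of \eqref{Ldef}. Since each $K_{m_j}(-3/4)$ is
finite, we may sum under the integral sign:
\[
L_{\mm}(x)=\frac1{2\pi i}\int_{\Re s=-3/4}L_{\mm}^*(s)\,x^{-s}\,ds .
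\]
Use Lemma~\ref{L:M} with $\theta=\pi-\pi/(2d)$, so that
$d\theta-(d-1)\pi=\pi/2$. Since $|\sin(\pi s)|\le e^{\pi|\Im s|}$, formula
\eqref{product} gives a $C$ such that, for all $R\ge1$,
\[
|L_{\mm}^*(s)|\le(CR)^{NR}\,e^{-\pi|\Im s|/2}
\]
on the line $\Re s=R$ and on the part of the strip $-\frac34\le\Re s\le R$ where
$|\Im s|\ge1$. We may therefore move the line of integration to $\Re s=R$. By
\eqref{coeff}, the pole at $-\xi_\nu$ contributes
\[
-\Res_{s=-\xi_\nu}L_{\mm}^*(s)\,x^{-s}
=\sum_{k=0}^{t_\nu-1}c_{\nu,k}\,x^{\xi_\nu}(\log x)^k ,
\]
and so $E(x)=(2\pi i)^{-1}\int_{\Re s=R}L_{\mm}^*(s)\,x^{-s}\,ds$.
Differentiating $\ell$ times under the integral sign multiplies the integrand by a
factor of modulus at most $(|s|+\ell)^\ell$ when $x\ge1$. Hence
\[
|E^{(\ell)}(x)|\le C_\ell\,R^\ell\,(CR)^{NR}\,x^{-R}\qquad(x\ge1,\ R\ge1),
\]
with $C_\ell$ depending only on $\ell$. For large $x$ choose $R=x^{1/N}/(eC)$. The
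bound becomes $C_\ell R^\ell e^{-NR}$, which proves the theorem with any
$c<N/(eC)$.
\end{proof}

\subsection{The coefficients: formulas and examples}
\label{S:examples}

The coefficients can be computed from one-dimensional integrals. The case $d=1$ of
\eqref{product} says that $M_m(s)=sL_m^*(s)$, so in general
\begin{equation}\label{product2}
L_{\mm}^*(s)=\Bigl(\frac{s\sin(\pi s)}\pi\Bigr)^{d-1}\prod_{j=1}^dL_{m_j}^*(s).
\end{equation}
Let $\xi=1/(2m+2)$. Integrating Lemma~\ref{L:ray} with $\theta=0$ against $dx/x$
shows that $L_m(x)-\csc(\pi\xi)\,x^\xi$ tends to a constant $b_m$ as $x\to\infty$.
Consequently $L_m^*(s)=-\csc(\pi\xi)/(s+\xi)+A_m(s)$, where
\[
A_m(s):=\int_0^1L_m(x)\,x^{s-1}\,dx
+\int_1^\infty\bigl[L_m(x)-\csc(\pi\xi)\,x^\xi\bigr]x^{s-1}\,dx
\]
is analytic for $-1<\Re s<0$. This strip contains all the points $-\xi_\nu$.
Substituting in \eqref{product2} and multiplying out the Laurent series gives the
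$c_{\nu,k}$, which is exactly the procedure of \cite[Section~3.4]{FT}. There the
formula for $A_m$ involves $b_m$, expressed through a Vandermonde determinant. Its
two occurrences cancel in our strip, so its value is never needed.

\begin{example}[Distinct $m_j$]
Label the entries so that $m_1<\dots<m_d$. Then no logarithms appear, and
\[
c_{\nu,0}=\Bigl(\frac{\xi_\nu}\pi\Bigr)^{d-1}[\sin(\pi\xi_\nu)]^{d-2}
\prod_{j\ne\nu}L_{m_j}^*(-\xi_\nu).
\]
\end{example}

\begin{example}[Equal $m_j$]
If every $m_j$ equals $m$, then $L_{\mm}(x)$ is $x^\xi$ times a polynomial in
$\log x$, plus $O(\exp\{-cx^{\xi/d}\})$. The polynomial has degree $d-1$ and
leading coefficient
\[
c_{1,d-1}=\Bigl(\frac\xi\pi\Bigr)^{d-1}\frac{\csc(\pi\xi)}{(d-1)!}.
\]
\end{example}

\end{document}
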